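\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\IC}{IC}

\begin{document}
\title{Smooth foliations on abelian varieties in positive characteristic}
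\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth foliations of codimension one on abelian varieties of any dimension, in any characteristic $p>0$. We decide which of them are $p$-closed and describe the irreducible components of their moduli. For surfaces, this settles the supersingular case left open by Andreatta and Goren. In arbitrary codimension, we show that every smooth foliation is invariant under a nonzero abelian subvariety. As an application, we find the Kodaira dimensions of all smooth varieties between an abelian variety and its Frobenius twist.
\end{abstract}
\maketitle

\section*{Introduction}

Ghys \cite{Ghys} proved that a smooth foliation of codimension one on a complex torus is either linear or turbulent. A turbulent foliation is defined by the sum of a holomorphic form and a meromorphic form coming from an elliptic quotient. Brunella \cite{Bru} treated singular foliations by means of the normal reduction, the quotient on which the normal bundle becomes ample. Lo Bianco and Pereira \cite{LBP} showed that, for a smooth foliation, the dimension of the normal reduction is at most the codimension. Their bound comes from Bott's vanishing theorem.

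In characteristic $p$, Bott's theorem gives only congruences; see Fassarella, Mendson, dos Santos and Touzet \cite{FMST}. Andreatta and Goren \cite{AG} classified the smooth foliations on abelian \emph{surfaces}, characterized the $p$-closed ones, and showed that these form a closed subset of the moduli space. They also found the polar divisors of $p$-closed foliations, except on supersingular surfaces that are not superspecial, where they constructed certain divisors divisible by $p$, for $p>2$. They proposed their work as a test case for higher dimensions. Here we treat all dimensions. Both Ghys' list and the bound of \cite{LBP} turn out to fail as soon as the dimension is at least $3$.

\medskip
Let $A$ be an abelian variety of dimension $g\ge2$ over an algebraically closed field $k$ of characteristic $p>0$, and let $\uo_A$ be its space of invariant $1$-forms. A smooth foliation is an involutive subbundle $\scrF\subset\calT_A$. Let $K$ be the largest abelian subvariety whose translations preserve $\scrF$, and put
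\[ Y=A/K,\qquad m=\dim Y. \]
The foliation is linear exactly when $m=0$. We fix $\theta_1,\dots,\theta_{g-m}\in\uo_A$ restricting to a basis of $\uo_K$, and write $\scrC$ for the Cartier operator.

\medskip
\noindent{\bf Description of the main results.} There are three sections. The first two concern codimension one, and the third concerns arbitrary codimension.

\medskip
\noindent\textit{\S1. A single foliation.} The classification is as follows (Theorems~\ref{thm:m1} and~\ref{thm:m2}, Proposition~\ref{prop:pclosed}).

\begin{ithm}
The non-linear smooth foliations of codimension one on $A$ are exactly the kernels of the following forms, in which $L$ is a line bundle on $Y$.
\begin{enumerate}
\item $m=1$ and $\eta=\alpha+\sum s_j^p\theta_j$. Here the sections $s_j$ generate $L$, $\alpha$ is a rational section of $\Omega^1_Y\otimes L^p$ with polar divisor $\delta$, and $\deg L^p(\delta)>0$. The foliation is $p$-closed if and only if $\scrC\eta=0$, or $L$ is trivial and $\scrC\eta=\eta$ after rescaling by a constant.
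\item $m\ge2$ and $\omega=\dd u+u\lambda$. Here $L$ is ample, $u\in H^0(Y,L^p)$ has a smooth divisor, and $\lambda\in\uo_A$ is nonzero on $K$. The foliation is $p$-closed if and only if $\scrC\lambda=\lambda$.
\item $m\ge2$, $L$ is ample, and $\omega\in\uo_A\otimes H^0(Y,L^p)$ is closed and nowhere zero. The foliation is $p$-closed if and only if $\scrC\omega=0$.
\end{enumerate}
\end{ithm}

The turbulent foliations of \cite{Ghys} and \cite{AG} are those in (1) with $L$ trivial. For $m\ge2$ and $K\neq0$, an ample line bundle on $Y$ occurs as a normal bundle if and only if it is a $p$-th power (Theorem~\ref{thm:exist2}). For $m=1$ we find all the pairs $(L,\delta)$ that come from $p$-closed foliations (Theorem~\ref{thm:divisors}). In particular, we answer the question left open in \cite[\S1.9]{AG}.

\begin{ithm}
Let $A$ be a supersingular abelian surface that is not superspecial, in any characteristic $p$, and let $K\subset A$ be an elliptic curve. A divisor $\delta=\sum n_P[P]>0$ on $A/K$ is the polar divisor of a $p$-closed turbulent foliation if and only if $n_P\not\equiv1\pmod p$ for all $P$.
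\end{ithm}

\noindent\textit{\S2. Families of foliations.} Theorems~\ref{thm:mod1} and~\ref{thm:mod2} list the irreducible components of the moduli space and of its $p$-closed locus, with their dimensions. For a surface, the closed set $\calZ_{Y,d}$ of \cite{AG} has pure dimension $d$, half that of the moduli space. If $K$ is ordinary, its components correspond to multisets of $d$ elements of $\FF_p^\times$ with sum zero. If $K$ is supersingular, they correspond to partitions of $d$ with parts between $2$ and $p$, apart from one empty case with $d=2$.

\medskip
\noindent\textit{\S3. Higher codimension and applications.} The bound of \cite{LBP} has the following optimal replacement (Corollaries~\ref{cor:all} and~\ref{cor:quot}).

\begin{ithm}
Let $0<r<g$. Every smooth foliation of rank $r$ on $A$ has $m\le g-1$, and this bound is attained on products of elliptic curves. The variety $A$ carries a non-linear smooth foliation of rank $r$ if and only if it is not simple. The Kodaira dimensions of the smooth varieties between $A$ and $A^{(p)}$ are exactly the numbers $\dim A/K$, for $K\ne0$ an abelian subvariety.
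\end{ithm}

The proof uses theorems of Weissauer \cite{Wei} on perverse sheaves, following a method of Debarre and Moonen \cite{DM}.

\medskip
\noindent\textit{Remark.} Moduli spaces are taken with their reduced structure. One existence question is not settled here. If $p=2$ and $|L|$ has a fixed component, the family (3), or its $p$-closed part, can be empty (Example~\ref{exa:two}), and we do not determine exactly when this happens.

\section{Foliations and $p$-closed foliations of codimension one}

\subsection{The normal reduction}\label{sec:red}
A subbundle $\scrF\subset\calT_A=\Lie(A)\otimes\calO_A$ of rank $r$ has a classifying morphism $\Phi\colon A\to\Gr(r,\Lie A)$. The reduced connected components of its fibers are the cosets of an abelian subvariety $K$ \cite[Proposition 2.20]{EvdGM}. Thus $\Phi$ is the composition of $\tau\colon A\to Y=A/K$ with a finite morphism $\Psi$, and
\[ \det(\calT_A/\scrF)=\tau^*M,\qquad M\text{ ample on }Y. \]
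We call $K$ and $M$ the {\bf invariants} of $\scrF$, and usually omit $\tau^*$.

Until the end of \S2 we take $r=g-1$ and $m>0$. A subbundle with invariants $K,M$ is then the kernel of a nowhere vanishing form
\[ \omega\in\uo_A\otimes H^0(Y,M), \]
unique up to a scalar. Conversely, if $M$ is ample, any such form gives a subbundle with these invariants. The kernel is involutive if and only if $\omega\wedge\dd\omega=0$ in local frames of $M$.

Because $\Psi$ is finite, \emph{the values of $\omega$ span a subspace of $\uo_A$ of dimension at least $m+1$}. In particular they do not all lie in $\uo_Y$. So $K\neq0$, and the {\bf vertical coefficients} $\omega(v)\in H^0(Y,M)$, for $v\in\Lie K$, are not all zero.

Invariant forms are closed, and $\Lie K$ kills $k(Y)$. Hence
\begin{equation}\label{eq:contract}
i_v\,\dd\eta=-\dd(\eta(v))\qquad\text{for }\eta\in\uo_A\otimes k(Y),\ v\in\Lie K.
\end{equation}

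\subsection{The Cartier operator}
We use the following standard facts; see \cite{Ses}, \cite[\S7]{Katz} and \cite[\S1.7]{AG}. On a smooth variety, $\scrC$ is a $p^{-1}$-linear surjection from the sheaf $Z^1$ of closed $1$-forms to $\Omega^1$, and it commutes with pullback. Its kernel is the sheaf $B^1$ of locally exact forms. A regular closed form is fixed by $\scrC$ if and only if it is Zariski locally $\dd\log h$ for a unit $h$. For a derivation $D$ and a closed form $\eta$,
\begin{equation}\label{eq:cartier}
\langle D,\scrC\eta\rangle^p=\langle D^p,\eta\rangle-D^{p-1}\langle D,\eta\rangle .
\end{equation}

Since $k$ is algebraically closed, $1-\scrC$ is surjective on $\uo_Y$. On $\uo_K$, the kernel of $\scrC$ has dimension $a$, the $a$-number of $K$. The fixed vectors in $\uo_K$ form an $\FF_p$-space of dimension $\sigma$, the $p$-rank of $K$. As $K\ne0$, we have $a+\sigma>0$. We choose the $\theta_j$ so that $\theta_1,\dots,\theta_a$ restrict to a basis of the kernel. Thus
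\[ \gamma_j:=\scrC\theta_j\in\uo_Y\qquad(1\le j\le a). \]

If $L$ is a line bundle, the transition functions of $L^p$ are $p$-th powers. So $\dd$ acts on $L^p$-valued forms, and $\scrC$ takes closed $L^p$-valued forms to $L$-valued forms. We call a closed form {\bf exact} if $\scrC$ kills it.

\begin{lem}\label{lem:coh}
Let $L$ be ample on $Y$ and put $\chi=h^0(L)$. The exact forms in $H^0(\Omega^1_Y\otimes L^p)$ are the $\dd u$ with $u\in H^0(L^p)$, and they form a space of dimension $(p^m-1)\chi$. The operator $\scrC$ maps the closed forms onto $H^0(\Omega^1_Y\otimes L)$. Hence the closed forms have dimension $(p^m-1+m)\chi$.
\end{lem}
\begin{proof}
With $F$ the absolute Frobenius, we have exact sequences
\[ 0\to L\to F_*L^p\to B^1\otimes L\to0,\qquad 0\to B^1\otimes L\to Z^1\otimes L\to\Omega^1_Y\otimes L\to0. \]
Ample line bundles on $Y$ have no higher cohomology, and $h^0(L^p)=p^m\chi$ \cite[\S16]{Mum}. The first sequence gives the first claim and $H^1(B^1\otimes L)=0$. The second gives the rest.
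\end{proof}

\begin{lem}\label{lem:closed}
Let $\eta=\alpha+\sum u_j\theta_j\neq0$, where $\alpha$ and $u_j$ are rational sections of $\Omega^1_Y\otimes L^p$ and $L^p$. Then $\eta$ is closed if and only if $\dd\alpha=0$ and $u_j=s_j^p$ for rational sections $s_j$ of $L$. In that case $\ker\eta$ is $p$-closed if and only if $\scrC\eta\wedge\eta=0$, and $\eta$ is exact if and only if
\begin{equation}\label{eq:exact}
s_j=0\ \text{ for }j>a,\qquad \scrC\alpha=-\sum_{j\le a}s_j\gamma_j .
\end{equation}
\end{lem}
\begin{proof}
The first claim follows from $\dd\eta=\dd\alpha+\sum\dd u_j\wedge\theta_j$. For $D\in\ker\eta$, formula \eqref{eq:cartier} shows that $D^p\in\ker\eta$ exactly when $D\in\ker\scrC\eta$; this gives the second claim, as in \cite{AG}. Finally, $\scrC\eta=\scrC\alpha+\sum s_j\scrC\theta_j$, and the $\scrC\theta_j$ with $j>a$ are linearly independent in $\uo_K$.
\end{proof}

\subsection{Classification of smooth foliations}

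\begin{thm}\label{thm:m1}
Let $m=1$. The smooth foliations with invariant $K$ correspond bijectively to isomorphism classes of pairs $(L,\eta)$ with
\[ \eta=\alpha+\sum_{j=1}^{g-1}s_j^p\theta_j . \]
Here $s_j\in H^0(Y,L)$ generate $L$, and $\alpha$ is a rational section of $\Omega^1_Y\otimes L^p$ whose polar divisor $\delta$ satisfies $\deg L^p(\delta)>0$. The other invariant is $M=L^p(\delta)$.
\end{thm}
\begin{proof}
Choose $v\in\Lie K$ with $\omega(v)\ne0$, and put $\eta=\omega/\omega(v)$. By \eqref{eq:contract},
\[ 0=i_v(\eta\wedge\dd\eta)=\dd\eta . \]
Lemma~\ref{lem:closed} gives $\eta=\alpha+\sum s_j^p\theta_j$ with $s_j\in k(Y)$. We take for $L$ the invertible subsheaf of $k(Y)$ generated by the $s_j$.

Conversely, such an $\eta$ is closed. As a section of $\uo_A\otimes L^p(\delta)$ it vanishes nowhere: $\alpha$ is nonzero on $\delta$, and some $s_j^p$ is nonzero at every other point. Finally, the foliation determines the morphism $(s_1:\dots:s_{g-1})$, hence $L$ and the $s_j$ up to isomorphism, and then $\alpha$.
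\end{proof}

We write $e=\deg L$ and $d=\deg M=pe+\deg\delta$. Since $L$ is generated by $g-1$ sections, either $L$ is trivial, or $e\ge2$ and $g\ge3$.

\begin{thm}\label{thm:m2}
Let $m\ge2$. Every smooth foliation with invariant $K$ has $M\cong L^p$ for an ample $L$, and is of exactly one of the following types.
\begin{enumerate}
\item {\bf Logarithmic type:} $\omega=\dd u+u\lambda$, where $u\in H^0(Y,L^p)$ has a smooth divisor, $\lambda\in\uo_A$ and $\lambda|_K\neq0$.
\item {\bf Closed type:} $\omega=\alpha+\sum s_j^p\theta_j$, where $s_j\in H^0(Y,L)$, and $\alpha\in H^0(Y,\Omega^1_Y\otimes L^p)$ is closed and is nonzero at every common zero of the $s_j$.
\end{enumerate}
Conversely, for $L$ ample, all these forms define smooth foliations with invariants $K$ and $L^p$.
\end{thm}
\begin{proof}
The plan is to extend Bott's partial connection to a connection on the normal bundle, and then to identify this connection. For a related closedness theorem on projective space, see \cite[Theorem 1.6]{FMST}.

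\textit{Step 1: a connection.} Trivialize $M$ on an affine cover $\{U_i\}$ of $Y$. Then $\omega$ is given by nowhere vanishing forms $\omega_i\in\uo_A\otimes\calO(U_i)$ with $\omega_i=g_{ij}\omega_j$. Since $\omega_i\wedge\dd\omega_i=0$, exactness of the Koszul complex gives $\beta_i\in\uo_A\otimes\calO(U_i)$ with
\begin{equation}\label{eq:beta}
\dd\omega_i=-\beta_i\wedge\omega_i .
\end{equation}
On overlaps, $(\beta_j-\beta_i-\dd\log g_{ij})\wedge\omega_i=0$. So the forms $\beta_j-\beta_i-\dd\log g_{ij}$ are a $1$-cocycle in the line subbundle $M^{-1}\subset\uo_A\otimes\calO_Y$ spanned by the $\omega_i$. As $M$ is ample and $m\ge2$, we have $H^1(Y,M^{-1})=0$ \cite[\S16]{Mum}. After adding a multiple of $\omega_i$ to each $\beta_i$, we may therefore assume that
\[ \beta_j-\beta_i=\dd\log g_{ij}. \]

\textit{Step 2: flatness.} The $\dd\beta_i$ glue to a constant $2$-form $R\in\bigwedge^2\uo_A$. Differentiating \eqref{eq:beta} gives $R\wedge\omega_i=0$. The values of $\omega$ span a space of dimension at least $m+1\ge3$, and a nonzero $2$-form is not divisible by three independent linear forms. Hence $R=0$.

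\textit{Step 3: a $p$-th root of $M$.} For $v\in\Lie K$, the functions $\beta_i(v)$ glue, so they are constant. Thus there is $\lambda_0\in\uo_A$ such that each $\beta_i-\lambda_0$ is a closed form on $U_i\subset Y$. The forms $(1-\scrC)(\beta_i-\lambda_0)$ glue to an element of $\uo_Y$, which we write as $(1-\scrC)\lambda_1$ with $\lambda_1\in\uo_Y$.

Put $\lambda=\lambda_0+\lambda_1$. Then $\beta_i-\lambda$ is fixed by $\scrC$. After refining the cover, $\beta_i-\lambda=\dd\log h_i$ with $h_i\in\calO(U_i)^\times$. Replace $\omega_i$ by $h_i\omega_i$. The new transition functions $g_{ij}h_i/h_j$ have zero differential, so they are the $p$-th powers of the transition functions of a line bundle $L$. We now have $M=L^p$ and
\[ \dd\omega=-\lambda\wedge\omega . \]
Note that we may add to $\lambda$ any $\scrC$-fixed element of $\uo_Y$, at the cost of changing the $h_i$ and $L$.

\textit{Step 4: the two types.} Contract the last equation with $v\in\Lie K$, and put $u=\omega(v)$. By \eqref{eq:contract},
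\[ \lambda(v)\,\omega=\dd u+u\lambda . \]
If $\lambda|_K\ne0$, choose $v$ with $\lambda(v)=1$. Then $\omega=\dd u+u\lambda$. The zeros of such a form are the common zeros of $u$ and $\dd u$, so it vanishes nowhere exactly when $\dv(u)$ is smooth.

If $\lambda|_K=0$, choose $v$ with $u\ne0$. Then $\lambda=-\dd u/u$ is a $\scrC$-fixed element of $\uo_Y$, so by Step 3 we may take $\lambda=0$. Thus $\dd\omega=0$, and Lemma~\ref{lem:closed} gives the stated shape.

The types exclude each other, because a nonzero vertical coefficient has a reduced divisor in the first case and a divisor divisible by $p$ in the second. For the converse, $\omega/u$ is closed in the first case and $\omega$ is closed in the second, so $\ker\omega$ is involutive.
\end{proof}

\subsection{$p$-closed foliations}

\begin{prop}\label{prop:pclosed}
For $m=1$, the foliation given by $(L,\eta)$ is $p$-closed if and only if $\eta$ is exact, or $L$ is trivial and $\scrC\eta=\eta$ after rescaling $\eta$ by a constant.

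For $m\ge2$, a foliation of logarithmic type is $p$-closed if and only if $\scrC\lambda=\lambda$. A foliation of closed type is $p$-closed if and only if $\omega$ is exact.
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:closed}. Let $m=1$. The $L$-valued form $\scrC\eta$ has poles bounded by $\lceil\delta/p\rceil$, while $\eta$ is a nowhere vanishing section of $\uo_A\otimes L^p(\delta)$. So the foliation is $p$-closed if and only if $\scrC\eta=h\eta$ with
\[ h\in H^0\bigl(Y,L^{1-p}(\lceil\delta/p\rceil-\delta)\bigr). \]
This bundle has negative degree unless $L$ is trivial and $\delta$ is reduced. In that case $h$ is a constant. If $h\ne0$, it becomes $1$ after a rescaling of $\eta$, which is unique up to $\FF_p^\times$.

For the closed type, the same argument gives $h\in H^0(Y,L^{1-p})=0$. For the logarithmic type, put $\eta=\dd u/u+\lambda$. Then $\scrC\eta-\eta=\scrC\lambda-\lambda$ is an invariant form. Since the foliation is not linear, this form is proportional to $\eta$ only when it is zero.
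\end{proof}

We call the foliation {\bf exact} when $\eta$, respectively $\omega$, is exact.

\subsection{Construction of $p$-closed foliations}

\subsubsection{The case $m=1$}

\begin{thm}\label{thm:divisors}
Let $m=1$ and let $\delta=\sum n_P[P]$ be an effective divisor on $Y$, nonzero in (1) and (2).
\begin{enumerate}
\item There is a foliation with $L$ trivial, $\scrC\eta=\eta$ and divisor $\delta$ if and only if $\sigma>0$, $\delta$ is reduced, $\deg\delta\ge2$, and $\deg\delta$ is even when $p=2$.
\item There is an exact foliation with $L$ trivial and divisor $\delta$ if and only if $a>0$, no $n_P$ is $1$ modulo $p$, and we are not in the following {\bf exceptional case}: $d=2$, $Y$ is supersingular, and $\gamma_1=\dots=\gamma_a=0$.
\item Given $L$ of degree at least $2$, there is an exact foliation with data $L$ and $\delta$ if and only if $a\ge2$ and no $n_P$ is $1$ modulo $p$.
\end{enumerate}
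\end{thm}
\begin{proof}
(1) If $\scrC\eta=\eta$, then $\delta$ is reduced, the residues of $\alpha$ lie in $\FF_p^\times$, and the vertical part of $\eta$ is a nonzero fixed vector of $\uo_K$. The residues have sum zero.

Conversely, take any $\eta$ with such a vertical part and such simple poles. Then $\eta-\scrC\eta\in\uo_Y$, and we can make it zero by adding an element of $\uo_Y$ to $\eta$. It remains to find $\deg\delta$ nonzero residues with sum zero. This is possible exactly in the stated cases, using pairs $(1,-1)$ and, for odd $p$, the triple $(1,1,-2)$.

For the other parts, let $t$ be a uniformizer at a point $P$. Call a principal part $\sum_{i>0}c_it^{-i}\dd t$ \emph{admissible} if $c_i=0$ whenever $i\equiv1\pmod p$. Then $\scrC\alpha$ is regular if and only if all principal parts of $\alpha$ are admissible. By \eqref{eq:exact}, the conditions on $a$ and on the $n_P$ are necessary. Assume that they hold.

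(3) Choose $s_1,\dots,s_a$ generating $L$. As $H^1(\Omega^1_Y\otimes L^p)=0$, there is an $\alpha$ with any prescribed admissible principal parts; choose them to have orders $n_P$. By Lemma~\ref{lem:coh}, adding a regular form to $\alpha$ achieves \eqref{eq:exact}.

(2) Let $U\subset H^0(\Omega^1_Y(\delta))$ be the space of forms with admissible principal parts. These have no residue, so all admissible principal parts bounded by $\delta$ occur. Thus, for $Q$ in $\delta$, the forms with a pole of order less than $n_Q$ at $Q$ are a hyperplane $U_Q\subset U$. We have $\scrC(U)\subset\uo_Y=k\omega_Y$.

If $Y$ is ordinary, take a general $\alpha\in U$ and add a multiple of $\omega_Y$ to arrange $\scrC\alpha=-\gamma_1$. Then $\eta=\alpha+\theta_1$ works.

Let $Y$ be supersingular, and let $\alpha_P$ be a form with polar divisor $2[P]$. We claim that
\begin{equation}\label{eq:double}
\scrC\alpha_P\neq0 .
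\end{equation}
This is shown in \cite[\S1.9]{AG} by a computation; here is a direct argument. Suppose that $\scrC\alpha_P=0$. Lemma~\ref{lem:coh} for $\calO_Y(P)$ gives $\alpha_P=\dd h$ with $h\in H^0(\calO_Y(pP))$. The principal part of $h$ must be $ct^{-p}+c't^{-1}$ with $c'\ne0$. Since $\scrC\omega_Y=0$, the form $t^{-p}\omega_Y$ has no residue. So $h\omega_Y$ has a nonzero residue at its only pole, which is impossible.

By \eqref{eq:double}, $\scrC$ is nonzero on $U$. If some $\gamma_j\ne0$, a general $\alpha\in U$ can be rescaled so that $\scrC\alpha=-\gamma_j$, and $\eta=\alpha+\theta_j$ works.

If all $\gamma_j$ vanish, we need an element of the hyperplane $\ker\scrC\subset U$ that lies in no $U_Q$. For $\delta=2[P]$ there is none, by \eqref{eq:double}. For any other $\delta$ and any $Q$ in $\delta$, we have $\delta-[Q]\ge2[P]$ for some $P$. Then $\alpha_P\in U_Q$, so $U_Q\ne\ker\scrC$, and a general element of $\ker\scrC$ works.
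\end{proof}

On a supersingular surface that is not superspecial, $\scrC$ vanishes on $\uo_Y$ and $\uo_K$ but not on $\uo_A$. So $a=1$ and $\gamma_1\ne0$. This is Case $\mathrm{II}_{\rm ssg}$ of \cite{AG}, and part (2) gives the second theorem of the introduction.

\subsubsection{The case $m\ge2$}

\begin{lem}\label{lem:bertini}
Let $L$ be ample on $Y$. A general member of $|L^p|$ is smooth. If $p>2$, or if $|L|$ has no fixed component, the forms $\dd u$ with $u\in H^0(L^p)$ generate $\Omega^1_Y\otimes L^p$.
\end{lem}
\begin{proof}
For $p>2$ the bundle $L^p$ is very ample \cite[\S17]{Mum}, and both claims follow. For $p=2$ we adapt the proof of that theorem. The system $|L^2|$ has no base points. Let $R_x\subset\Lie Y$ be the space of vectors tangent at $x$ to every member of $|L^2|$ through $x$. Being singular at $x$ imposes $1+m-\dim R_x$ linear conditions on $H^0(L^2)$.

A general member of $|L|$ is reduced, because the theorem of the square lets us move multiple components apart. No nonzero invariant vector field $v$ is tangent to all reduced members. Indeed, such a $v$ would be a $k[\epsilon]$-point of the group scheme $K(L)$ whose lift to the theta group preserves a general line in $H^0(L)$. The lift would act by a scalar, contradicting the non-degeneracy of the commutator pairing \cite[\S23]{Mum}. So there is a finite set $\Sigma$ of prime components of reduced members of $|L|$ such that no $v\ne0$ is tangent to all of them.

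Let $J(x)$ be the set of $C\in\Sigma$ such that $2x-C$ is a fixed component of $|L|$. Suppose that $C\in\Sigma\setminus J(x)$ is a component of the reduced divisor $D\in|L|$. Choose $D'\in|L|$ not containing $2x-C$. For general $y\in C$, put $b=y-x$. The divisor $(D-b)+(D'+b)$ belongs to $|L^2|$ and coincides with $C-b$ near $x$. Hence every $v\in R_x$ is tangent to $C$.

For $J\subset\Sigma$, let $K_J$ be the largest abelian subvariety stabilizing every $C\in J$. A vector in $R_x\cap\Lie K_{J(x)}$ is tangent to every member of $\Sigma$, so it is zero. Thus being singular at $x$ imposes at least $1+\dim K_{J(x)}$ conditions. On the other hand, $2x-C=2x'-C$ implies that $2(x-x')$ stabilizes $C$. So the points with $J(x)=J$ lie in finitely many cosets of $K_J$. Counting dimensions shows that a general member of $|L^2|$ is smooth.

If $|L|$ has no fixed component, then $K_{J(x)}=Y$ and $R_x=0$ for all $x$. This gives the second claim.
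\end{proof}

\begin{thm}\label{thm:exist2}
Let $K\neq0$, $m\ge2$, and let $M$ be ample on $Y$. A smooth foliation with invariants $K,M$ exists if and only if $M$ is a $p$-th power.

Let $M=L^p$. There is a $p$-closed foliation of logarithmic type if and only if $\sigma>0$. If $p>2$, or if $|L|$ has no fixed component, there are foliations of closed type, and there are exact ones if and only if $a>0$.
\end{thm}
\begin{proof}
The first two assertions follow from Theorem~\ref{thm:m2}, Proposition~\ref{prop:pclosed} and Lemma~\ref{lem:bertini}. Here we use that a fixed vector of $\uo_K$ lifts to a fixed vector of $\uo_A$, because $1-\scrC$ is surjective on $\uo_Y$.

Take $0\ne s\in H^0(L)$. The form $\omega_0=s^p\theta_1$ is closed. If $a>0$, Lemma~\ref{lem:coh} lets us add a closed form from $Y$ so that $\omega_0$ becomes exact. The form $\omega_0+\dd u$ has no zero outside $\dv(s)$. This divisor has dimension $m-1$ and the $\dd u$ generate a bundle of rank $m$, so for general $u$ there is no zero on $\dv(s)$ either. If $a=0$, then by \eqref{eq:exact} an exact form has no nonzero vertical coefficient, so it vanishes somewhere.
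\end{proof}

\begin{exa}\label{exa:two}
The hypothesis for $p=2$ cannot be dropped. Let $E$ be the curve $y^2+y=x^3$, let $Y=E^2$, and let $L=\calO(E\times0+0\times E)$. Then $\uo_Y=\langle\dd x_1,\dd x_2\rangle$ and $H^0(L^2)=\langle1,x_1,x_2,x_1x_2\rangle$. No coefficient of a closed form can involve $x_1x_2$, and the other three sections vanish at the origin. So there is no foliation of closed type for this $L$.
\end{exa}

\section{Families of foliations}

\subsection{The moduli spaces}
The N\'eron--Severi class of the normal bundle is locally constant in families. It determines $K$, as the reduced connected kernel of the associated map $A\to A^\vee$. We therefore fix $K\ne 0$ and an ample class $\xi$ on $Y$.

Consider the projective bundle over $\Pic^\xi(Y)$ with fibers $\PP(\uo_A\otimes H^0(M))$. Let $\Fol_\xi$ be the locally closed subset of nowhere vanishing integrable forms, and let $\calZ_\xi\subset\Fol_\xi$ be the closed subset of $p$-closed foliations. Since $\Pic^\xi(Y)\to\Pic(A)$ is a closed immersion, any family of foliations of this class over a reduced base is given by forms with coefficients on $Y$. So $\Fol_\xi$ is the corresponding open and closed part of the reduced locus of smooth foliations in the Quot scheme of $\calT_A$. For $m=1$ we write $\Fol_d$ and $\calZ_d$, where $d=\deg\xi\geq 2$. For $g=2$ these are the spaces $\WW^\circ_{Y,d}$ and $\calZ_{Y,d}$ of \cite{AG}.

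We shall let line bundles and divisors on $Y$ vary over an irreducible variety, and impose closedness or exactness on the associated forms. These conditions define kernels of maps of vector bundles; for exactness one uses the relative Cartier operator, which is linear over the base. When the kernels have constant dimension they form a vector bundle, so the resulting family is irreducible.

\subsection{The components for $m=1$}
Let $\WW_e\subset\Fol_d$ be the set where $\deg L=e$.

A $p$-closed foliation that is not exact has $\scrC\eta=\eta$. Its {\bf residue type} is the pair $(\bar\theta,\rho)$ modulo $\FF_p^\times$, where $\bar\theta\in\uo_K$ is the vertical part of $\eta$ and $\rho$ is the multiset of residues. Let $\nu(d)$ be the number of multisets of $d$ elements of $\FF_p^\times$ with sum zero. By the proof of Theorem~\ref{thm:divisors}(1), exactly $\nu(d)(p^\sigma-1)/(p-1)$ residue types occur.

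For an exact foliation, write $\delta=\delta'+p\delta''$, where the nonzero multiplicities of $\delta'$ lie between $2$ and $p-1$. Put $L'=L(\delta'')$ and $c=\deg L'$. The {\bf partition} of the foliation consists of the multiplicities of $\delta'$ together with $c$ parts equal to $p$. It is a partition of $d$. Partitions of this kind also index the components of the moduli of Artin--Schreier curves, by Pries and Zhu \cite{PZ}.

\begin{thm}\label{thm:mod1}
Let $m=1$ and $d\ge2$.
\begin{enumerate}
\item The irreducible components of $\Fol_d$ are the closure of $\WW_0$, of dimension $2d+g-2$, and, if $g\ge3$, the closures of the $\WW_e$ for $2\le e\le d/p$, of dimension $2d+(g-1-p)e$.
\item The set $\calZ_d$ has one irreducible component of dimension $d$ for each residue type. If $a>0$ and we are not in the exceptional case, it also has one component for each partition of $d$ with parts between $2$ and $p$. That component has dimension
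\[ d+(a-1)\max(c,1), \]
where $c$ is the number of parts equal to $p$. There are no other components.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The pairs $(L,[s_1:\dots:s_{g-1}])$ form an irreducible variety, of dimension $g-2$ if $e=0$ and $(g-1)e$ if $e\ge2$. The divisor $\delta$ adds $d-pe$ parameters. The form $\alpha$ lies in a dense open subset of a vector space of dimension $d$. So $\WW_e$ is irreducible of the stated dimension.

On the closure of $\WW_e$, the coefficients of the $\theta_j$ still have the shape $bs_j^p$, where $\deg\dv(b)=d-pe$ and the $s_j$ may now have a common divisor $\beta$. Then $\delta=\dv(b)+p\beta$. If $\delta$ is reduced, then $\beta=0$ and the point lies in $\WW_e$. A general point of each $\WW_{e'}$ has $\delta$ reduced, so no closure contains another.

(2) Fix a residue type. Choose a $\scrC$-fixed lift $\theta\in\uo_A$ of $\bar\theta$, and integers $r_1,\dots,r_d$ with sum zero that lift the residues. The foliations of this type are given by $\dd\log h+\theta$. After multiplying $h$ by a $p$-th power,
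\[ \dv(h)=\sum r_i[P_i]+p[0]-p[Q], \]
with the $P_i$ distinct. So they are parameterized, with finite fibers, by a non-empty open subset of
\[ \Bigl\{(P_1,\dots,P_d,Q)\in Y^{d+1}:\ \sum r_iP_i=pQ\Bigr\}. \]
This variety is isomorphic to $Y^d$, because $(r_1,\dots,r_d,-p)$ is a primitive vector. Each residue type therefore gives an irreducible set of dimension $d$.

Next fix a partition, with $c$ parts equal to $p$ and $n$ smaller parts. Its foliations are given by the nowhere vanishing sections $\alpha+\sum_{j\le a}s_j^p\theta_j$ of $\uo_A\otimes L'^p(\delta')$ that satisfy \eqref{eq:exact}, where
\[ s_j\in H^0(L'),\qquad\alpha\in H^0(\Omega^1_Y\otimes L'^p(\delta')). \]
If $a>0$, Theorem~\ref{thm:divisors}(2) shows that such foliations exist, apart from the exceptional case. We count the solutions of \eqref{eq:exact} for fixed $L'$ and $\delta'$.

Let $c\ge1$. The $s_j$ contribute $ac$ dimensions and the admissible principal parts contribute $\deg\delta'-n$. All of these occur, as in the proof of Theorem~\ref{thm:divisors}(3). The regular exact forms contribute $(p-1)c$. The total is $d-n+(a-1)c$. We add $n$ for $\delta'$ and $1$ for $L'$, and subtract $1$ for scaling. This gives an irreducible set of dimension $d+(a-1)c$.

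Let $c=0$, so that $L'$ is trivial. The space $U$ in the proof of Theorem~\ref{thm:divisors} has dimension $d-n+1$, and $\scrC$ is nonzero on it. So the solutions form a space of dimension $d-n+a$. Adding $n-1$ gives an irreducible set of dimension $d+a-1$.

We have divided $\calZ_d$ into disjoint irreducible constructible sets. One of them can lie in the closure of another only if the latter has larger dimension. The larger set then belongs to a partition, with $c'$ parts equal to $p$, say. On its closure, the divisor of every nonzero vertical coefficient is non-reduced and contains $p$ times an effective divisor of degree $c'$. The first property excludes the residue types. For an exact foliation this divisor is $\delta'+p\dv(s)$ with $s\in H^0(L')$, so the second property gives $c\ge c'$. This contradicts the inequality of dimensions.
\end{proof}

\subsection{The components for $m\ge2$}
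By Theorem~\ref{thm:exist2}, $\Fol_\xi$ is non-empty exactly when $\xi=p\ell$ for a class $\ell$. This class is unique, since the N\'eron--Severi group has no torsion. Put $\chi=h^0(L)$ for $L\in\Pic^\ell(Y)$. Let $\WW^{\log}$ and $\WW^{\rm cl}$ be the sets of foliations of logarithmic and of closed type, and let $\WW^{\rm ex}\subset\WW^{\rm cl}$ be the set of exact ones. Theorem~\ref{thm:exist2} says when $\WW^{\rm cl}$ and $\WW^{\rm ex}$ are non-empty, unless $p=2$ and $|L|$ has a fixed component.

\begin{thm}\label{thm:mod2}
Let $m\ge2$ and $\xi=p\ell$.
\begin{enumerate}
\item The closure of $\WW^{\log}$ is an irreducible component of $\Fol_\xi$, of dimension $p^m\chi+g+m-1$. If $\chi=1$, it is all of $\Fol_\xi$. If $\chi\ge2$ and $\WW^{\rm cl}\ne\emptyset$, there is exactly one other component, namely $\WW^{\rm cl}$, of dimension $(p^m-1+g)\chi+m-1$.
\item The irreducible components of $\calZ_\xi$ are pairwise disjoint. There are $p^\sigma-1$ of logarithmic type, each of dimension $p^m\chi+m-1$. If $\WW^{\rm ex}\ne\emptyset$, it is the only other component, and its dimension is $(p^m-1+a)\chi+m-1$.
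\end{enumerate}
\end{thm}
\begin{proof}
The triples $(L,[u],\lambda)$ of Theorem~\ref{thm:m2} form an irreducible variety of dimension $m+(p^m\chi-1)+g$. It maps onto $\WW^{\log}$ with finite fibers. Indeed, the vertical coefficients determine $\dv(u)$, and hence $L$ up to finitely many choices. Moreover, $\dd u/u+\lambda$ is the unique defining form with constant vertical coefficients and residue $1$ along $\dv(u)$.

By Lemmas~\ref{lem:coh} and~\ref{lem:closed}, the closed forms in $\uo_A\otimes H^0(L^p)$ have dimension $(p^m-1+g)\chi$, and the exact ones have dimension $(p^m-1+a)\chi$. They give projective bundles over $\Pic^\ell(Y)$, which map with finite fibers to the projective bundle containing $\Fol_\xi$. So $\WW^{\rm cl}$ and $\WW^{\rm ex}$ are closed in $\Fol_\xi$. If non-empty, they are irreducible of the stated dimensions.

(1) Since $\WW^{\log}$ is open, non-empty and irreducible, its closure is a component. If $\chi\ge2$, then $(g-1)\chi>g$, because $g\ge3$. So a non-empty $\WW^{\rm cl}$ has larger dimension than $\WW^{\log}$, and it is a second component.

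Let $\chi=1$ and $H^0(L)=ks$. A point of $\WW^{\rm cl}$ is given by $\alpha+s^p\theta$, with $\alpha$ closed on $Y$ and $\theta|_K\ne0$. Let $T$ be the variety of triples $(M,\nabla,[u])$, where $M\in\Pic^\xi(Y)$, $\nabla$ is an integrable connection on $M$, and $0\ne u\in H^0(M)$. The pairs $(M,\nabla)$ form a torsor under the universal vector extension of $Y^\vee$ \cite{MM}. Hence $T$ is smooth of dimension $2m+p^m-1$.

A tangent vector to $T$ at $(L^p,\dd,[s^p])$ is a triple over $k[\epsilon]$. It satisfies $\nabla u=\epsilon\alpha'$, where $\alpha'$ is closed and depends linearly on the vector. If $\alpha'=0$, the $p$-curvature of $\nabla$ kills the non-zero-divisor $u$, so it vanishes. By Cartier descent \cite[Theorem 5.1]{Katz}, the triple is then the Frobenius pullback of a deformation of the twist of $(L,[s])$ on $Y^{(p)}$. These deformations form a space of dimension $m$. So the forms $\alpha'$ fill a space of dimension at least $p^m-1+m$, and by Lemma~\ref{lem:coh} every closed form occurs.

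Choose a smooth curve in $T$, with parameter $t$, whose tangent vector at $t=0$ gives $\alpha'=\alpha$. The family
\[ \omega_t=t^{-1}\nabla_tu_t+u_t\theta \]
is regular at $t=0$, where it equals $\alpha+s^p\theta$. For general $t$ the form $\omega_t$ vanishes nowhere, and it is integrable because $\omega_t/u_t$ is closed. As $\nabla_tu_t$ has no zero on $\dv(u_t)$, this divisor is smooth. So $\omega_t$ is of logarithmic type, and $\WW^{\log}$ is dense.

(2) A $p$-closed foliation of logarithmic type determines $\lambda|_K$, which is one of the $p^\sigma-1$ nonzero fixed vectors of $\uo_K$. Two fixed lifts of this vector differ by a fixed element of $\uo_Y$. By Step 3 of the proof of Theorem~\ref{thm:m2}, we may therefore use a single lift $\lambda$. The foliations in question are then the nowhere vanishing forms in the image of the projective variety of pairs $(L,[u])$. They form a closed irreducible set of dimension $p^m\chi+m-1$. These sets and $\WW^{\rm ex}$ are disjoint, and they cover $\calZ_\xi$ by Proposition~\ref{prop:pclosed}.
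\end{proof}

\section{Higher codimension and quotients of abelian varieties by foliations}

\subsection{Sums of subvarieties}
The next lemma is a variant of a theorem of Debarre and Moonen \cite{DM} for simple abelian varieties, and the idea of proving it by convolution is theirs.

We need two results of Weissauer \cite[Vanishing Theorem and Main Theorem]{Wei}. Let $P$ be a perverse $\overline{\mathbb Q}_\ell$-sheaf on an abelian variety $X$ over $\overline\FF_p$, both defined over a finite field, with $\ell\neq p$ a prime.
\begin{itemize}
\item[(W1)] There is a character $\psi$ of $\pi_1(X)$ such that the twist $P_\psi$ has $H^i(X,P_\psi)=0$ for $i\ne0$.
\item[(W2)] If $P$ is simple and has Euler characteristic zero, it is invariant under translation by a nonzero abelian subvariety.
\end{itemize}

\begin{lem}\label{lem:sum}
Let $Z,W$ be irreducible closed subvarieties of an abelian variety $X$ over $\overline\FF_p$. If no nonzero abelian subvariety stabilizes $S=Z+W$, then $\dim S=\dim Z+\dim W$.
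\end{lem}
\begin{proof}
Put $n=\dim Z+\dim W$ and $e=n-\dim S$, and suppose that $e>0$. Let $\mu\colon Z\times W\to S$ be the sum map. Let $I=\IC_Z\boxtimes\IC_W$ be the intersection complex of $Z\times W$. By the decomposition theorem \cite[\S\S5.3--5.4]{BBD},
\[ R\mu_*I=\bigoplus_i P_i[-n_i], \]
where the $P_i$ are simple perverse sheaves defined over a finite field.

Apply (W1) to the direct sum of $\IC_Z$, $\IC_W$ and the $P_i$. By the K\"unneth formula, the twist of $R\mu_*I$ has cohomology only in degree $0$. So the twist of $P_i$ has no cohomology when $n_i\ne0$. Twisting preserves Euler characteristics. By (W2), each $P_i$ with $n_i\ne0$ is therefore invariant under a nonzero abelian subvariety, and its support cannot be $S$.

Now let $\Gamma$ be a general fiber of $\mu$. It has pure dimension $e$. For $j\ge1$, the sheaf $\mathcal H^{j-n}(I)$ has support of dimension at most $n-j-1$, and this support meets $\Gamma$ in dimension at most $e-j-1$. Such a sheaf contributes to $H^*(\Gamma,I)$ only in degrees at most $2e-n-3$. Hence
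\[ H^{2e-n}(\Gamma,I)=H^{2e}(\Gamma,\mathcal H^{-n}(I)). \]
This group is nonzero, since $\mathcal H^{-n}(I)$ is constant of rank one on a dense open subset of $\Gamma$. A summand $P_i[-n_i]$ with support $S$ has its general stalk in degree $n_i-\dim S$. So some $P_i$ with support $S$ has $n_i=2e-n+\dim S=e\neq0$, a contradiction.
\end{proof}

\subsection{Morphisms to Grassmannians}
The following is an analogue for abelian varieties of Tango's theorem \cite{Tango} that every morphism from $\PP^n$ to $\Gr(r,n)$ is constant.

\begin{thm}\label{thm:grass}
Let $X$ be an abelian variety over an algebraically closed field, and let $V$ be a vector space of dimension $n$. If there is a finite morphism $X\to\Gr(r,V)$, with $0<r<n$, then $\dim X\le n-1$.
\end{thm}
\begin{proof}
By spreading out and specializing, we may work over $\overline\FF_p$ for some prime $p$. Write $G_x\subset V$ for the subspace attached to $x$, and consider the vector bundles
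\[ T=\{(x,v):v\in G_x\},\qquad T'=\{(x,\lambda):\lambda\in G_x^\perp\subset V^*\}. \]
We view the fibers of $T\to V$ and $T'\to V^*$ as closed subsets of $X$. Let $z(X)$ and $w(X)$ be the codimensions in $X$ of their general non-empty fibers. Counting dimensions gives $z(X)\le n-r$ and $w(X)\le r$. So it suffices to prove that
\begin{equation}\label{eq:zw}
\dim X<z(X)+w(X)\qquad\text{if }\dim X>0 .
\end{equation}
We use induction on $\dim X$. When $\dim X=0$, both sides are zero.

Spread out an irreducible component of the geometric generic fiber of $T$ over its image. We get a flat family of integral subvarieties $Z_s\subset X$ of codimension $z(X)$, over an irreducible base. Each $Z_s$ lies in the fiber over some $v_s\in V$, and the sets $Z_s\times\{v_s\}$ cover a dense subset of $T$. Define $W_t$ and $\lambda_t$ from $T'$ in the same way.

Since $G_x$ is not constant, there are $s,t$ with $\lambda_t(v_s)\ne0$. Then $Z_s\cap W_t=\emptyset$, so $Z_s-W_t$ does not contain $0$. Let $H\ne X$ be the largest abelian subvariety stabilizing $Z_s-W_t$, and let $\pi\colon X\to X/H$ be the quotient. The variety $\pi(Z_s)-\pi(W_t)$ is a proper subvariety of $X/H$, and no nonzero abelian subvariety stabilizes it. Lemma~\ref{lem:sum} gives
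\begin{equation}\label{eq:ineq}
\dim\pi(Z_s)+\dim\pi(W_t)<\dim X/H .
\end{equation}
The number $\dim\pi(Z_s)$ is the largest $j$ for which $(\pi^*D)^j\cdot Z_s$ has positive degree, where $D$ is ample on $X/H$. So it is constant in a flat family, and likewise for $W_t$. Hence \eqref{eq:ineq} holds for all $s$ and $t$, with the same $H$.

Let $\dim H-z'$ be the dimension of the general non-empty fiber of $T\to V\times X/H$, and define $w'$ from $T'$ in the same way. For general $s$,
\[ \dim\pi(Z_s)\ge\dim Z_s-(\dim H-z')=\dim X/H-z(X)+z'. \]
The same holds for $W_t$, with $w$ in place of $z$. Thus \eqref{eq:ineq} yields
\[ \dim X/H+z'+w'<z(X)+w(X). \]
Now restrict the finite morphism to $H$. The fibers of $T|_H\to V$ are fibers of $T\to V\times X/H$, so their components have dimension at least $\dim H-z'$. Hence $z(H)\le z'$, and likewise $w(H)\le w'$. By induction, $\dim H\le z'+w'$. This proves \eqref{eq:zw}.
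\end{proof}

\begin{cor}\label{cor:all}
Let $0<r<g$.
\begin{enumerate}
\item Every subbundle of $\calT_A$ of rank $r$ has $K\neq0$, that is, $m\le g-1$.
\item There is a non-linear smooth foliation of rank $r$ on $A$ if and only if $A$ is not simple.
\item If $A$ is a product of elliptic curves, it has a smooth foliation of rank $r$ with $m=g-1$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is Theorem~\ref{thm:grass} for the morphism $\Psi$ of \S\ref{sec:red}. If $A$ is simple, it forces $K=A$, so the foliation is linear.

For the existence statements, fix a basis $\partial_i$ of $\Lie A$. Given any subbundle of $\calT_A$, replace its local sections $\sum f_i\partial_i$ by $\sum f_i^p\partial_i$. These vector fields commute, and they span a subbundle with the same rank and the same $K$. So it is enough to construct morphisms to $\Gr(r,g)$.

If $A$ is not simple, it has a quotient $Y$ of dimension $m$ with $0<m\le g/2$. There is a finite morphism $Y\to\PP^m$, and $\Gr(r,g)$ contains a projective space of dimension $\max(r,g-r)\ge m$. This proves (2).

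For (3), take a surjection $\calO^n\to\calO(1)\otimes k^{n-1}$ on $\PP^1$. The preimages of $\calO(1)\otimes U$, for subspaces $U\subset k^{n-1}$, define a morphism
\[ \PP^1\times\Gr(r-1,n-1)\to\Gr(r,n). \]
It is finite, because the Pl\"ucker bundle pulls back to $\calO(n-r)\boxtimes\calO(1)$. Iterating gives a finite morphism $(\PP^1)^{r-1}\times\PP^{g-r}\to\Gr(r,g)$. Any product of $g-1$ elliptic curves has a finite morphism to the source.
\end{proof}

\subsection{Quotients by foliations}

\begin{cor}\label{cor:quot}
Let $B$ range over the smooth varieties for which the Frobenius of $A$ factors into finite surjective morphisms $A\to B\to A^{(p)}$. The Kodaira dimensions of these varieties are exactly the numbers $\dim A/K$, where $K$ is a nonzero abelian subvariety. In particular, $B$ is never of general type, and every such $B$ is an abelian variety if and only if $A$ is simple.
\end{cor}
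\begin{proof}
By \cite[Proposition 2.4 and Corollary 3.4]{Eke}, these varieties are the quotients $\pi\colon A\to B=A/\scrF$ by smooth $p$-closed foliations, and
\[ \pi^*K_B\cong(\det\scrF)^{1-p}\cong\tau^*M^{p-1}. \]
The Iitaka dimension is unchanged by finite surjective pullback, so $B$ has Kodaira dimension $m$. By Corollary~\ref{cor:all}, $K\neq0$. If $m=0$, then $\scrF$ is the linear foliation of a subgroup scheme of height at most one, and $B$ is an abelian variety.

Conversely, let $K\ne0,A$. We need a $p$-closed foliation with invariant $K$, and we know that $a+\sigma>0$. If $m\ge2$, apply Theorem~\ref{thm:exist2} with $L$ very ample. If $m=1$, take distinct points $P,Q$ and apply Theorem~\ref{thm:divisors}, with $\delta=[P]+[Q]$ when $\sigma>0$ and $\delta=2[P]+2[Q]$ when $a>0$.
\end{proof}

\end{document}
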